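# Optimal External-Memory Hashing with Plain Arrays: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway, Farach-Colton and Shilane, following Iacono and Pătraşcu, gave an external-memory dictionary with amortized insertion cost $O((\lambda+\log_{M/B}N+\log\log M)/B)$ and query cost $O(\log_\lambda N)$ with high probability. We give a short, self-contained proof of this result. A query is a depth-first search through a tree of directly addressed arrays, and its analysis uses only union bounds. Insertions use one three-step recursion with a deterministic cost bound. A separate section derives the cache-oblivious version.

## 1. Introduction

### Model

An I/O transfers a block of $B$ words between the disk and a memory of $M$ words. A word has $\Omega(\log N)$ bits, where $N$ bounds the number of insertions. A *record*, consisting of a key and a value, occupies $O(1)$ words. A query for a key returns its value or reports that it is absent.

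We assume that $M\le N$, that $M/B$ exceeds a sufficiently large constant, and that memory has room for a hash seed of $\Theta(\log N)$ words, the size used in [5]. The operation sequence is fixed independently of the seed. Logarithms without a base are binary. Put
$$\tau=\lambda+\log_{M/B}N+\log\log M .$$

### Previous results

Iacono and Pătraşcu [8] achieved update cost $O(\lambda/B)$ and query cost $O(\log_\lambda N)$ with high probability, for $\max\{\log\log N,\log_M N\}\le\lambda\le B$. They assumed $B\ge\log N$, $M\ge B^{1+\varepsilon}$ and $N\ge M^{1+\varepsilon}$. They also proved this tradeoff optimal for update costs of at most $1-\varepsilon$. Their construction uses recursive gadgets with three kinds of hash code and backpointers, a separate base gadget, and an outer buffer tree.

Conway, Farach-Colton and Shilane [5] gave a simpler structure, the Bundle of Trees hash table (BOT), with insertion cost $O(\tau/B)$ and the same query cost. They also made it cache-oblivious. We know of no later simplification.

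We prove the bounds of their main theorem [5, Theorem 3]. As in that theorem's analysis, the inserted keys are distinct. Section 5 treats overwrites and deletions.

**Theorem 1.** *Let $2\le\lambda\le N$, and let $\gamma\ge2$ be any constant integer. There is a randomized dictionary that always answers correctly and has the following costs.*

1. *For every $t\le N$ and every choice of the random bits, the first $t$ insertions take $O(t\tau/B)$ I/Os.*
2. *Each query takes $O(\log_\lambda N)$ I/Os with probability at least $1-N^{-\gamma}$.*

The proof needs neither a tall cache nor a lower bound on $B$. It uses one $O(\log_\lambda N)$-wise independent hash function.

### What is new

The bounds are known; our contribution is a simpler construction and proof. From the BOT we keep the tree over an insertion log, the hash prefixes with check characters, and the gap-coded lists. The halving schedule behind our insertions appears in [8] as the gadget recursion and in [5] as the character queue. Trees of filters [6] and maps from fingerprints to children [1] are also familiar tools.

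Two observations remove the rest of the machinery.

**Queries need no compressed data structure.** A fan-out of $\lambda^{1/3}$ gives the same asymptotic depth as a fan-out of $\lambda$. The saving pays for a plain array with a cell for every possible signature and room in each cell for every child. No cell can overflow, and lookups take constant time in the worst case. This removes the BOT's refined routing filter, with its pivot prefixes, its directory and its load analysis.

**False positives can be counted wherever they arise.** The BOT stores "next characters" and aligns the sketch lists of parents and children, so that false positives originate only at roots. We do neither. Lemma 2 bounds the probability of any prescribed set of false positives, and the high-probability bound follows without a concentration inequality.

In addition, leaves are ordinary blocks and need no separate analysis, and hash collisions need no special treatment. Sections 2–4 contain the entire proof of Theorem 1.

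## 2. The data structure

Let $k$ be the least power of two with $k\ge\lambda^{1/3}$, and let $K=16k^2$. Let $L$ be the least power of two with $k^L>N$. Then
$$Kk=O(\lambda),\qquad L=\Theta(\log_\lambda N),\qquad L\log k=\Theta(\log N).$$
Let $b$ be $B$ rounded up to a power of two. Put $n_j=bk^j$ and $m=2\gamma(L+1)$.

**The tree.** Records are appended to a log. Over the log positions lies a complete $k$-ary tree of height $L$, in which a node of height $j$ covers $n_j$ consecutive positions.

A node is *full* if all its positions are occupied. It is *open* if it covers the first unoccupied position. The open nodes form a root-to-leaf path, and every nonempty node is full or open. The open leaf is buffered in memory.

**Signatures.** The hash value $h(y)$ of a key $y$ consists of

- a string $a(y)$ of $\log n_L$ bits, and
- *check characters* $c_0(y),\dots,c_{L-1}(y)$ of $\log K$ bits each.

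These are $O(\log N)$ bits in all. We take the hash values to be uniform and $(m+1)$-wise independent. A random polynomial of degree at most $m$ over a large enough binary field provides this with a seed of $O(L)$ words.

Let $a_j(y)$ be the first $\log n_j$ bits of $a(y)$, read as an integer. The *signature of $y$ at height $j$* is
$$s_j(y)=(a_j(y),\,c_j(y)).$$

**Tables.** A node $u$ of height $j+1$ has an array $T_u$ of $n_jK$ cells, indexed by the possible signatures at height $j$ in lexicographic order. We maintain the following invariant.

> $T_u[s]$ lists, from oldest to newest, the full children of $u$ that contain a key $y$ with $s_j(y)=s$.

Each cell has room for a count and $k$ child numbers. Thus $T_u$ occupies
$$O(n_jKk\log k)=O(n_j\lambda\log k)\ \text{bits}.\tag{1}$$
The table is initialized when the first child of $u$ becomes full, and is regarded as empty before that. Tables of the same height are stored consecutively, so their addresses can be computed.

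## 3. Queries

To find $x$, visit the root. Visiting a node $u$ means the following.

- If $u$ is a leaf, scan its records, newest first. If $x$ is found, end the query.
- If $u$ has height $j+1$, visit its open child, if it has one. Then visit the children listed in $T_u[s_j(x)]$, newest first.

By the invariant, the search finds $x$ if it is present. It compares actual keys at the leaves, so its answer is always correct. Reading each child number just before visiting that child, it spends $O(1)$ I/Os per visited node. We must show that $O(L)$ nodes are visited.

Fix the query key $x$ and the contents of the log. A *witness* for a full node $v$ of height $j$ is a key $y\ne x$ under $v$ with $s_j(y)=s_j(x)$.

**Lemma 2.** *For any fixed set $S$ of at most $m$ full nodes, the probability that every node of $S$ has a witness is at most $(2/K)^{|S|}$.*

*Proof.* Suppose every node of $S$ has a witness. Choose one for each node, and group together nodes with the same choice. A key occupies one log position, so each group is a *chain*: its nodes lie on one root-to-leaf path. We take a union bound over all partitions of $S$ into chains and all assignments of distinct keys other than $x$ to the chains.

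Condition on $h(x)$. Let $C$ be a chain whose lowest and highest nodes have heights $i_C$ and $j_C$. At most $n_{i_C}$ keys lie under all nodes of $C$. To witness all of $C$, such a key must agree with $x$ on $a_{j_C}$ and on $|C|$ different check characters. This has probability $1/(n_{j_C}K^{|C|})$.

An assignment uses at most $m$ distinct keys, so these events are independent across its chains. One partition therefore contributes at most
$$\prod_C\frac{n_{i_C}}{n_{j_C}K^{|C|}}=K^{-|S|}\prod_C k^{-(j_C-i_C)}.$$

For $v\in S$, let $d(v)$ be the distance from $v$ up to the next node of its chain, or $0$ if $v$ is the top of its chain. A node has at most one ancestor at each distance, so the function $d$ determines the partition. Also $\sum_v d(v)=\sum_C(j_C-i_C)$. Summing over all functions $d$ bounds the total by
$$K^{-|S|}\Big(\sum_{d\ge0}k^{-d}\Big)^{|S|}\le(2/K)^{|S|}.\qquad\blacksquare$$

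**Proof of Theorem 1, part 2.** Let $Z$ be the set of nodes that are open or contain $x$. It contains the root, does not depend on $h$, and has at most $2(L+1)\le m$ elements. Every visited node outside $Z$ is full and has a witness.

Suppose the query visits at least $m$ nodes outside $Z$. The first $m$ of them form a set $S$, disjoint from $Z$, in which every node has its parent in $Z\cup S$.

We count such sets by the standard breadth-first encoding. Start a queue with the nodes of $Z$ in a fixed order. For each node removed from the queue, write $k$ bits saying which of its children belong to $S$, and append those children to the queue. After padding with zeros, this gives a string of $2km$ bits with exactly $m$ ones, and the string determines $S$. So there are at most $\binom{2km}{m}\le(2ek)^m$ such sets.

By Lemma 2, the probability that some such set has witnesses at all its nodes is at most
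$$(2ek)^m(2/K)^m=\Big(\frac{e}{4k}\Big)^m\le k^{-m}\le N^{-2\gamma}.$$
Outside this event, the query visits fewer than $2m=O(\log_\lambda N)$ nodes. $\blacksquare$

## 4. Insertions

When a node becomes full, we must enter its signatures in its parent's table. Handling whole hash values at every height would be too expensive. Instead we repeatedly halve the range of heights, keeping only the hash bits that each half needs.

### Lists

Call an interval of heights *dyadic* if it arises from $[0,L)$ by repeated halving. For a dyadic interval $J=[i,i+r)$, the *$J$-entry* of a key $y$ is
$$\big(a_{i+r-1}(y);\ c_i(y),\dots,c_{i+r-1}(y)\big).$$
We call its first component the *prefix*. A $\{j\}$-entry is exactly a signature at height $j$. A *$J$-list* is a sequence of $J$-entries sorted by prefix, with repetitions kept and ties in any order.

We store a $J$-list using the Golomb code [7]. For each entry, let $g$ be the difference between its prefix and the preceding prefix, starting from $0$. Write $\lfloor g/k^r\rfloor$ in unary, then $g\bmod k^r$ in $r\log k$ bits, then the check characters. Prefixes are less than $n_ik^r$, so the numbers written in unary sum to at most $n_i$. Hence
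$$\text{a $J$-list with $n\ge n_i$ entries occupies $O(nr\log k)$ bits.}\tag{2}$$
Every list below satisfies the size condition in (2). Lists are only read and written sequentially.

If $J'$ is a half of $J$, shortening the prefixes and dropping unneeded check characters turns a $J$-list $X$ into a $J'$-list $X|J'$. Shortening preserves sorted order, so this takes one scan.

### The recursion

In the following procedure, $v$ is a newly full node of height $\min J$, and $X$ is a $J$-list of the keys under $v$.

> **Push**$(J,v,X)$
>
> 1. If $|J|=1$, add $v$ to the cells named by $X$ in its parent's table, and return.
> 2. Let $J_1$ and $J_2$ be the lower and upper halves of $J$. Save $X$ on disk. Call Push$(J_1,v,X|J_1)$.
> 3. Let $u$ be the ancestor of $v$ of height $\min J_2$. If $u$ is now full, merge the $k^{|J|/2}$ saved $J$-lists of its descendants into one $J$-list $Y$, and call Push$(J_2,u,Y|J_2)$.

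An insertion appends its record to the log. If this fills a leaf $v$, we compute the leaf's $[0,L)$-list $X$ in memory and call Push$([0,L),v,X)$.

For every dyadic $J$ and every node $v$ of height $\min J$, Push$(J,v,\cdot)$ is called exactly once, during the insertion that fills $v$. This holds for $J=[0,L)$ by construction. It passes from $J$ to $J_1$ by step 2. It passes to $J_2$ by step 3, because $u$ becomes full together with its last descendant of height $\min J$. Taking $J$ to be a singleton proves the table invariant.

### Proof of Theorem 1, part 1

Writing the log costs $O(t/B)$ I/Os. For the remaining work, we count the bits scanned per record and then account for rounding to whole blocks.

*Step 1.* Let $J=\{j\}$. Call the $K$ consecutive cells with a common prefix a *row*. The table has $n_j$ rows, and $X$ has $n_j$ entries sorted by row. For each entry, append $v$ to the named cell unless $v$ is already last there.

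If a row fits in a block, this takes one scan of the table. Otherwise it takes $O(1)$ I/Os per entry, which is again within a constant factor of one scan. Initializing the table also takes one scan. By (1), the cost over all $L$ heights is
$$O(L\lambda\log k)=O(\lambda\log N)\ \text{bits per record}.$$

*Steps 2 and 3.* Let $|J|=r$. Merging $k^{r/2}$ lists, $\Theta(M/B)$ at a time, takes $O(1+r\log_{M/B}k)$ passes. By (2), each pass scans $O(r\log k)$ bits per record, as does each saving or restriction of a list. There are $L/r$ dyadic intervals of length $r$. Up to a constant factor, the number of bits per record is therefore
$$\sum_{r=1,2,4,\dots,L}\frac Lr\cdot r\log k\cdot\big(1+r\log_{M/B}k\big)=O\big(\log N\cdot(\log L+\log_{M/B}N)\big).\tag{3}$$

*Rounding.* Each scan of a list or table costs $O(1)$ extra I/Os. A merge of $f$ lists reads and writes $O(f)$ lists in total, and we charge it to the $f$ calls that saved its inputs. So rounding costs $O(1)$ per call. There are at most $2t/b$ full nodes, and each appears in at most $1+\log L$ calls. This adds $O((t/B)\log L)$ I/Os.

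A block holds $\Omega(B\log N)$ bits, so the total cost is
$$O\Big(\frac tB\big(\lambda+\log L+\log_{M/B}N\big)\Big).$$
Finally, $\log L=O(\log\log N)$, and
$$\log\log N=\log\log M+\log\log_MN\le\log\log M+\log_{M/B}N.\qquad\blacksquare$$

This completes the proof of Theorem 1.

## 5. Two supplements

Neither claim in this section is part of the theorem being reproved.

**Overwrites and deletions.** *For any sequence of $N$ updates, the update bound is unchanged, answers are always correct, and each query takes $O(\log_\lambda N)$ I/Os in expectation.*

Append a record for every update, using a special value for a deletion. Section 4 did not use distinctness of keys. The search proceeds from newest to oldest, so it stops at the newest record of $x$.

Let $Z$ consist of the open nodes and the nodes containing that record, if it exists. No visited node outside $Z$ contains $x$. If such a node lies $d$ levels below its nearest ancestor in $Z$, then all $d$ nodes on the path below that ancestor have witnesses. Lemma 2 used distinctness only to show that each group is a chain, which is automatic when $S$ is a path. The expected number of visited nodes outside $Z$ is thus at most
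$$|Z|\sum_{d\ge1}k^d(2/K)^d=O(L).$$

**Linear space.** *For $\lambda\le B$, the same bounds can be achieved in $O(N)$ words.* (For larger $\lambda$, the insertion budget is at least a constant number of I/Os, which is the setting of ordinary hash tables.)

By (1) and (2), the structure needs $O(t\tau)$ words to hold $t$ records. Run it, with the same parameters, for epochs of $\lceil N/\tau\rceil$ updates. After each epoch, sort its log by key, merge it into a static B-tree holding all earlier records, and restart with an empty log. This costs $O(N/B)$ I/Os per epoch, or $O(\tau/B)$ per update. A query that finds nothing in the current epoch searches the B-tree in $O(\log_BN)=O(\log_\lambda N)$ further I/Os.

## 6. The cache-oblivious version

We also recover [5, Theorem 4]. In the ideal-cache model [4], the algorithm does not know $M$ or $B$, and block replacement is optimal. It therefore suffices to exhibit one good replacement strategy.

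**Theorem 3.** *If $M=\Omega(B^2)$, there is a cache-oblivious dictionary with the bounds of Theorem 1, where the insertion bound now holds with probability at least $1-N^{-\gamma}$.*

We use one published result, lazy funnelsort [2, 3]. For any fixed $\varepsilon>0$, it cache-obliviously sorts $n$ items in $O(n)$ space. With a cache of $M'=\Omega(B'^{\,1+\varepsilon})$ items and blocks of $B'$ items, it takes $O(1+(n/B')(1+\log_{M'}n))$ I/Os.

*Proof.* Set $b=1$, and pack $\Theta(\log N)$ bits into each word. By Section 3, a query accesses $O(L)$ words with the required probability. Only the multiway merge and the rounding argument need to be replaced. Put $\rho=M/B$. Since $M=\Omega(B^2)$ and $M=\Omega(\log N)$,
$$\rho=\Omega\big(B+\sqrt{\log N}\big).\tag{4}$$

*Slices.* For $J=[i,i+r)$, we must merge $f=k^{r/2}$ lists of $n_i$ entries each, which we store end to end. Cut the range of prefixes into $q=\max\{1,n_i/(fL)\}$ equal *slices*. For each slice in order, gather its entries from the $f$ lists, sort them, and append them to the output.

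A slice has width at most $f^3L$, and its number $R$ of entries has mean at most $\mu=f^2L$. By $m$-wise independence,
$$\Pr[R\ge m+k\mu]\le \mathbb E\binom Rm\Big/\binom{m+k\mu}{m}\le\frac{\mu^m}{(k\mu)^m}\le N^{-2\gamma}.$$
There are at most $NL\le N^2$ slices in the whole execution. So with probability at least $1-N^{-\gamma}$, every slice has fewer than $m+k\mu=O(f^3L)$ entries. Assume this from now on. A larger slice can be sorted without packing, so correctness is unaffected.

*Gathering.* If $q=1$, gathering is one scan. Otherwise, find the starts of the lists in one scan and keep a cursor in each list. Fix a small constant $\delta>0$.

If $f\le\delta\rho$, the cursors and their current blocks fit in cache, and each input block is loaded $O(1)$ times. If $f>\delta\rho$, then $f=\Omega(B)$, and we spend $O(1)$ extra I/Os per list and slice. This totals $O(qf)=O(qf^2/B)$. It is within the cost of a scan, since the input has $qf^2L$ entries of at least $\log k$ bits each.

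*Sorting.* Write prefixes relative to the start of the slice. An entry, or a pointer into the sorting space, then fits in $\beta=\Theta(\log(fL))$ bits. Run lazy funnelsort on packed $\beta$-bit items. Here $B'=\Theta(B\log N/\beta)$, and (4) gives $M'/B'=\rho=\Omega(B'^{\,1/3})$, so the cache is tall enough. We keep the first $O(1)$ blocks of the sorting space cached, which removes the additive $1$ in the sorting bound.

By (4), $\log_\rho L=O(1)$. Sorting therefore costs as much as scanning
$$O\big((r\log k+\log L)(1+r\log_\rho k)\big)$$
bits per record. Compared with (3), the new $\log L$ term adds $O(L\log L+\log^2L\cdot\log_\rho N)$ bits over all intervals. This is within the bound (3).

*Rounding.* Give each interval $J$ append-only arrays for the lists passed to Push$(J,\cdot,\cdot)$, for its merged lists, and, if $J=\{j\}$, for the tables of height $j+1$. Apart from the merge's scratch space, a call works only on suffixes of $O(1)$ such arrays.

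Call $J$ *high* if $n_{\min J}\ge B$, and *low* otherwise. At most $2t/B$ full nodes cover $B$ or more positions. So we can afford $O(1)$ extra I/Os per call on a high interval, as in Section 4. This includes writing the call's input list.

There are at most $1+(\log B)/r$ low intervals of length $r$, hence $O(\log B+\log L)=O(\log\rho)$ in all. Keep the last two blocks of each of their arrays cached. A suffix shorter than a block then costs nothing to access, a longer suffix absorbs its own rounding cost, and appending costs $O(1)$ I/Os per block filled. The total insertion cost is $O(t\tau/B)$. $\blacksquare$

## References

1. M. A. Bender, A. Conway, M. Farach-Colton, R. Johnson and P. Pandey. Time to replace your filter: How maplets simplify system design. arXiv:2510.05518, 2025.
2. G. S. Brodal and R. Fagerberg. Cache oblivious distribution sweeping. *ICALP*, 2002.
3. G. S. Brodal, R. Fagerberg and K. Vinther. Engineering a cache-oblivious sorting algorithm. *ACM Journal of Experimental Algorithmics* 12, 2008.
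4. M. Frigo, C. E. Leiserson, H. Prokop and S. Ramachandran. Cache-oblivious algorithms. *FOCS*, 1999.
5. A. Conway, M. Farach-Colton and P. Shilane. Optimal hashing in external memory. *ICALP*, 39:1–39:14, 2018. Theorem numbers refer to arXiv:1805.09423 (May 2018).
6. A. Crainiceanu and D. Lemire. Bloofi: Multidimensional Bloom filters. arXiv:1501.01941, 2015.
7. S. W. Golomb. Run-length encodings. *IEEE Transactions on Information Theory* 12(3):399–401, 1966.
8. J. Iacono and M. Pătraşcu. Using hashing to solve the dictionary problem (in external memory). *SODA*, 570–582, 2012. arXiv:1104.2799.
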